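\documentclass[11pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\mat}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\imp}{\trianglerighteq}
\def\bA{{\mat{A}}}
\def\bD{{\mat{D}}}
\def\bI{{\mat{I}}}
\def\bP{{\mat{P}}}
\def\bQ{{\mat{Q}}}
\def\bR{{\mat{R}}}
\def\bU{{\mat{U}}}
\def\bV{{\mat{V}}}
\def\bW{{\mat{W}}}
\def\bZ{{\mat{Z}}}
\def\ba{{\mat{a}}}
\def\bb{{\mat{b}}}
\def\bg{{\mat{g}}}
\def\bh{{\mat{h}}}
\def\bv{{\mat{v}}}
\def\bw{{\mat{w}}}
\def\bx{{\mat{x}}}
\def\bz{{\mat{z}}}
\def\blam{{\mat{\lambda}}}
\def\cS{{\mathcal{S}}}

\begin{document}

\title{A Short Proof of the Pareto Optimal Beamforming Characterization in Interference Networks}
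\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study networks of $T$ multi-antenna transmitters and $K$ single-antenna receivers whose utilities are monotonic in the received power gains. A theorem of Mochaourab and Jorswieck states that every Pareto optimal point is achieved when each transmitter beamforms along a dominant eigenvector of a signed, weighted sum of its channel outer products. We give a short, self-contained proof of this characterization. Minimizing a sum of exponentials produces the weights, and one perturbation argument bounds the rank. The theorem needs a correction, since it is false for multicast to four receivers. We prove it for every network, with the original weights and power rule, when a transmitter with $m$ intended receivers may combine $\min\{m,\lfloor\sqrt{K}\rfloor\}$ dominant eigenvectors. This number cannot be lowered. It equals one exactly when $m=1$ or $K\leq 3$, so the original statement is obtained for all receiver configurations in which it is valid. These include the interference channel with any number of users.
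\end{abstract}

\section{Introduction}

When several links share a frequency band, a transmitter that strengthens its useful signal usually also changes the interference at other receivers. The operating points of interest are then the Pareto optimal ones, at which no receiver can gain unless another loses. Searching for them among all transmit covariance matrices is expensive. It is therefore useful to know a small family of strategies that reaches all of them.

For the multiple-input single-output (MISO) interference channel (IC), a family with complex parameters is given in \cite{JLD}. In \cite{SCP} and \cite{ZC}, single-stream beamforming is shown to be sufficient and real parameters are obtained. The former uses matrix completion and an inertia argument, and the latter uses Lagrange duality under interference constraints. For multicell systems, sufficiency of beamforming is deduced in \cite{BJBO} from a rank-one lemma of \cite{WES}, and a parametrization based on uplink-downlink duality is derived in \cite{BBO}. In these works each data stream has one intended receiver.

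Mochaourab and Jorswieck \cite{MJ} allow arbitrary sets of intended receivers and arbitrary monotonic utilities. Their main result \cite[Theorem 2]{MJ} describes each beamforming vector as a dominant eigenvector that depends on $K-1$ real weights; see also \cite{BJ}. Its proof passes through three lemmas on the power gain-region, the supporting hyperplane theorem and von Neumann's trace inequality, and it treats few and many antennas separately. Wesemann and Fettweis \cite{WF}, whose work is the closest to ours, observed that this proof is incomplete. For the MISO IC with strictly monotonic utilities, they completed the proof that beamforming suffices by a further analysis of the boundary of the gain-region.

In this paper, we prove the characterization without studying the geometry of that region. The contributions are the following:
\begin{itemize}
\item We give a proof from two elementary lemmas (Section \ref{sec:gain}). Lemma \ref{lem:weights} yields the weights, the eigenvector property and the power rule at once, and Lemma \ref{lem:rank} bounds the rank. The characterization follows by applying one after the other (Theorem \ref{thm:main}). The whole proof is Appendices \ref{app:weights}--\ref{app:main}. It uses compactness, one derivative and basic linear algebra. No separation or duality theorem is invoked, and the number of antennas plays no role. Monotonicity need not be strict.

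\item We determine the range of validity of \cite[Theorem 2]{MJ}. As printed, it is false (Section \ref{sec:example}), so no proof can cover its full generality. Theorem \ref{thm:main} contains it unchanged when each transmitter has one intended receiver or when $K\leq3$, which covers the MISO IC and the example network of \cite{MJ} (Section \ref{sec:applications}). In the other cases, Theorem \ref{thm:main} combines several dominant eigenvectors of the same matrix, and Theorem \ref{thm:sharp} shows that their number is the smallest possible.
\end{itemize}

The two tools are classical. The sum of exponentials is adapted from the proof of Gordan's theorem in \cite[Section 2.2]{BL}, and what it delivers here is an instance of the minimax theorem. The perturbation is the rank reduction of Barvinok \cite{Barvinok} and Pataki \cite{Pataki}, which is applied to beamforming in \cite{HP}. For one intended receiver, Lemma \ref{lem:rank} is a case of the lemma of \cite{WES}. It is also known that multicast can benefit from rank above one \cite{SDL,WMS}. Our contribution is the short route from these ideas to the characterization, together with its sharp corrected form.

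\subsubsection*{Notations}
Bold lowercase and uppercase letters stand for vectors and matrices. We write $(\cdot)^H$ for the conjugate transpose, $\tr$ for the trace, $\bI$ for an identity matrix, and $\mathrm{j}$ for the imaginary unit. Positive semidefiniteness is written $\bQ\succeq0$. A \emph{dominant eigenvector} of a Hermitian matrix is any unit eigenvector for its largest eigenvalue. That eigenvalue may be multiple.

\section{System and Channel Model}\label{sec:model}

The model is that of \cite{MJ}. Transmitter $k\in\{1,\ldots,T\}$ has $N_k$ antennas, and its channel to receiver $\ell\in\{1,\ldots,K\}$ is an arbitrary vector $\bh_{k\ell}\in\mathbb{C}^{N_k}$. It has $m_k\geq1$ intended receivers. We put $e_{k,\ell}=+1$ if receiver $\ell$ is one of them and $e_{k,\ell}=-1$ otherwise. The transmitter selects a covariance matrix from the compact convex set
\begin{equation}
\cS_k:=\{\bQ\in\mathbb{C}^{N_k\times N_k}:\bQ\succeq0,\ \tr\bQ\leq1\}.
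\end{equation}
The choice $\bQ_k$ produces the power gain $x_{k,\ell}(\bQ_k):=\bh_{k\ell}^H\bQ_k\bh_{k\ell}$ at receiver $\ell$. Single-stream beamforming with a vector $\bw_k$ means $\bQ_k=\bw_k\bw_k^H$.

\subsection{Assumptions on Performance Measure}

Receiver $\ell$ has a utility $u_\ell(x_{1,\ell},\ldots,x_{T,\ell})$.

\begin{assumption}\label{ass:mono}
The function $u_\ell$ is nondecreasing in $x_{k,\ell}$ if $e_{k,\ell}=+1$, and nonincreasing in $x_{k,\ell}$ if $e_{k,\ell}=-1$.
\end{assumption}

\begin{definition}
The utility region $\mathcal{U}$ consists of the tuples $(u_1,\ldots,u_K)$ achieved by matrices $\bQ_k\in\cS_k$. A tuple in $\mathcal{U}$ is \emph{Pareto optimal} if no different tuple in $\mathcal{U}$ is at least as large in every component.
\end{definition}

For weights $\blam_k$ in the simplex $\mat{\Lambda}:=\{\blam\in[0,1]^K:\sum_\ell\lambda_\ell=1\}$, define
\begin{equation}\label{eq:Z}
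\bZ_k(\blam_k):=\sum_{\ell=1}^K\lambda_{k,\ell}\,e_{k,\ell}\,\bh_{k\ell}\bh_{k\ell}^H,
\end{equation}
and let $\mu_k$ be the largest eigenvalue of this matrix. The assertion of \cite[Theorem 2]{MJ} is that, for suitable weights, each Pareto optimal point is achieved by beamforming vectors
\begin{equation}\label{eq:bf}
\bw_k=p_k\bv_k,\qquad \bv_k\text{ a dominant eigenvector of }\bZ_k(\blam_k),
\end{equation}
which obey the power rule
\begin{equation}\label{eq:power}
p_k=1\ \text{ if }\mu_k>0,\qquad p_k\in[0,1]\ \text{ if }\mu_k=0,\qquad p_k=0\ \text{ if }\mu_k<0.
\end{equation}

\subsection{Example Setting}\label{sec:example}

The following network shows that this assertion needs a restriction. One transmitter with two antennas multicasts to four receivers. The utilities are the rates $u_\ell=\log_2(1+x_\ell/\sigma^2)$ with noise power $\sigma^2$. With $\omega=\exp(2\pi\mathrm{j}/3)$, the channels are
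\begin{equation}
\bh_1=\begin{bmatrix}\sqrt3\\0\end{bmatrix},\qquad
\bh_\ell=\begin{bmatrix}1\\ \sqrt2\,\omega^\ell\end{bmatrix},\quad \ell=2,3,4.
\end{equation}
Since $\sum_\ell\bh_\ell\bh_\ell^H=6\bI$, the four gains sum to $6\tr\bQ\leq6$. The matrix $\bQ=\bI/2$ gives each receiver the gain $3/2$, so its rate tuple is Pareto optimal.

Suppose that a vector $\bw=[a,b]^T$ achieves the same rates, and hence the same gains. Their sum gives $|a|^2+|b|^2=1$, and receiver $1$ gives $|a|^2=1/2$. The other three gains are then
\begin{equation}
|\bh_\ell^H\bw|^2=\tfrac32+2\sqrt2\,\mathrm{Re}\big(\bar a\,b\,\omega^{-\ell}\big),\qquad \ell=2,3,4.
\end{equation}
They all equal $3/2$ only if $ab=0$, whereas $|a|^2=|b|^2=1/2$. Thus no beamforming vector at all achieves this Pareto optimal point. We come back to the example in Section \ref{sec:revisited}.

\section{Power Gain Region}\label{sec:gain}

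We now fix one transmitter and drop the index $k$. Its power gain-region is the set of tuples $\bx(\bQ)=(x_1(\bQ),\ldots,x_K(\bQ))$ with $\bQ\in\cS$. We only need a way to compare two such tuples.

\begin{definition}
For $\bP,\bQ\in\cS$, we write $\bP\imp\bQ$ if $e_\ell x_\ell(\bP)\geq e_\ell x_\ell(\bQ)$ for all $\ell$. The matrix $\bQ$ is \emph{efficient} if $\bP\imp\bQ$ implies $\bx(\bP)=\bx(\bQ)$.
\end{definition}

The relation $\imp$ is transitive, and its use always implies that both matrices lie in $\cS$. The gains of the efficient matrices form the upper boundary of the gain-region in direction $\mat{e}$, in the terminology of \cite{MJ}. The weights are linked to the gains by the identity
\begin{equation}\label{eq:sum}
\tr(\bZ(\blam)\bP)=\sum_{\ell=1}^K\lambda_\ell e_\ell x_\ell(\bP).
\end{equation}

\begin{lemma}\label{lem:weights}
For every $\bQ\in\cS$ there are $\blam\in\mat{\Lambda}$ and $\bP^\star\imp\bQ$ such that every $\bP\imp\bP^\star$ satisfies
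\begin{equation}\label{eq:eig}
\bZ(\blam)\bP=\mu\bP,\qquad \tr\bP=1\ \text{ if }\mu>0,\qquad \bP=\mat{0}\ \text{ if }\mu<0,
\end{equation}
where $\mu$ is the largest eigenvalue of $\bZ(\blam)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:weights}.
\end{IEEEproof}

Because \eqref{eq:eig} holds for every $\bP\imp\bP^\star$, we are free to lower the rank afterwards.

\begin{lemma}\label{lem:rank}
For every $\bQ\in\cS$ there is $\bP\imp\bQ$ of rank at most $r:=\min\{m,\lfloor\sqrt K\rfloor\}$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:rank}.
\end{IEEEproof}

These two lemmas are all that Theorem \ref{thm:main} requires. The next corollary serves to recover the accompanying statements of \cite{MJ}.

\begin{corollary}\label{cor:eff}
\begin{enumerate}
\item[(i)] Every efficient matrix satisfies \eqref{eq:eig} for some $\blam\in\mat{\Lambda}$.
\item[(ii)] If $N>K-m$, then for every $\bQ\in\cS$ there is an efficient $\bP\imp\bQ$ of trace one and rank at most $r$.
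\item[(iii)] If the channels are linearly independent, every efficient matrix has trace one and its columns lie in their span.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:eff}.
\end{IEEEproof}

For instance, let $N\geq K$ and $r=1$. Let $\bx(\bQ)$ be an upper boundary point in direction $\mat{e}$ of the region achieved with trace one. The matrix $\bP$ in (ii) also has trace one, so $\bx(\bP)=\bx(\bQ)$. By (i), $\bP=\bv\bv^H$ for a dominant eigenvector $\bv$ of some $\bZ(\blam)$. This is \cite[Theorem 1]{MJ}. For independent channels, (iii) places $\bv$ in their span, as the convention of \cite{MJ} requires.

\section{Pareto Boundary Characterization}\label{sec:pareto}

We return to the network of $T$ transmitters and put $r_k:=\min\{m_k,\lfloor\sqrt K\rfloor\}$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:mono}, for each Pareto optimal point of $\mathcal{U}$ there are weights $\blam_1,\ldots,\blam_T\in\mat{\Lambda}$ such that the point is achieved by covariance matrices
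\begin{equation}\label{eq:main}
p_k^2\sum_{i=1}^{r_k}q_{k,i}\,\bv_{k,i}\bv_{k,i}^H,\qquad k=1,\ldots,T.
\end{equation}
Here all $\bv_{k,i}$ are dominant eigenvectors of $\bZ_k(\blam_k)$, the $q_{k,i}\geq0$ sum to one over $i$, and $p_k$ obeys \eqref{eq:power}. In particular, if $m_k=1$ or $K\leq3$, then transmitter $k$ uses the single beamforming vector \eqref{eq:bf}.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

The matrix \eqref{eq:main} also reduces to \eqref{eq:bf} whenever $\mu_k$ is a simple eigenvalue. If $N_k>K-m_k$, we may take $p_k=1$, by using in the proof the matrix provided by Corollary \ref{cor:eff}(ii) and (i). When all $r_k=1$, we thus obtain the parameter counts of \cite{MJ}. There are $T(K-1)$ weights, and one power level for each transmitter with $N_k\leq K-m_k$.

More can be said if the monotonicity in Assumption \ref{ass:mono} is strict. Then every matrix used at a Pareto optimal point is efficient, since otherwise one utility could be raised with none lowered. By Corollary \ref{cor:eff}(i), each such matrix satisfies \eqref{eq:eig}. Hence, for any $m_k$ and $K$, single-stream vectors that achieve a Pareto optimal point necessarily have the form \eqref{eq:bf}, \eqref{eq:power}.

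\subsection{Example Revisited}\label{sec:revisited}

In Section \ref{sec:example} we have $r=2$. Equal weights give $\bZ=\frac32\bI$, and $\bI/2$ is the average of two dominant eigenvector beams, in agreement with Theorem \ref{thm:main}.

The example also shows where the argument for \cite[Lemma 3]{MJ} stops. That argument finds one rank-one maximizer of \eqref{eq:sum} for each $\blam$. If $\mu$ is multiple, the maximizers can fill a whole face of the gain-region, and other points of that face may need higher rank. The next result shows that this persists under perturbation of the channels and that the bound $r$ is exact.

\begin{theorem}\label{thm:sharp}
Let $1\leq m\leq K$ and $N\geq r=\min\{m,\lfloor\sqrt K\rfloor\}$. Consider one transmitter with $N$ antennas and $m$ intended receivers among $K$, and any strictly monotonic utilities satisfying Assumption \ref{ass:mono}. For all channels in a nonempty open subset of $\mathbb{C}^{N\times K}$, some Pareto optimal point is not achieved by any covariance matrix of rank less than $r$.
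\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:sharp}.
\end{IEEEproof}

Consequently, for all $m\geq2$, $K\geq4$ and $N\geq2$, the single-stream statement fails with positive probability under independent Rayleigh fading. Assuming $N\geq K$ and linearly independent channels does not restore it.

\section{Applications}\label{sec:applications}

\subsection{MISO Interference Channel}

Here $T=K$ and transmitter $k$ serves only receiver $k$. Theorem \ref{thm:main} gives \eqref{eq:bf} and \eqref{eq:power} for any numbers of users and antennas. Lemma \ref{lem:rank} can even be replaced by a familiar formula. With $\bP^\star$ from Lemma \ref{lem:weights}, put
\begin{equation}
\bw_k=\frac{\bP^\star\bh_{kk}}{\sqrt{\bh_{kk}^H\bP^\star\bh_{kk}}},
\end{equation}
or $\bw_k=\mat{0}$ if the denominator vanishes. This vector has the same useful gain as $\bP^\star$, and $\bP^\star-\bw_k\bw_k^H\succeq0$ by the Cauchy--Schwarz inequality. Therefore $\bw_k\bw_k^H\imp\bP^\star$, and \eqref{eq:eig} applies to it.

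\subsection{Broadcast and Multicast with Three Receivers}

The network of \cite[Section II-B]{MJ} contains a multicast transmitter, but it has $K=3$, so all $r_k=1$. Two of its transmitters are virtual and share one power budget. Given a Pareto optimal point, fix the split of the budget at which it is achieved. The point stays Pareto optimal in the smaller region with this split. A positive budget can be absorbed into the channels of its transmitter, which only rescales \eqref{eq:Z}, and a transmitter with zero budget is silent. Theorem \ref{thm:main} then gives the beamforming directions used in \cite{MJ}.

\section{Conclusions}

The eigenvector characterization of Pareto optimal strategies follows from two independent facts. Any covariance matrix can be replaced, at no loss to any receiver, by a maximizer of a weighted sum of signed gains. Any covariance matrix can likewise be replaced by one of rank at most $\min\{m,\lfloor\sqrt K\rfloor\}$. The second replacement preserves what the first achieves. This proves the theorem of Mochaourab and Jorswieck for unicast transmitters and for up to three receivers, and it gives the sharp substitute in all other cases.

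\appendices

\section{Proof of Lemma \ref{lem:weights}}\label{app:weights}

For $n=1,2,\ldots$, let $\bP_n$ minimize the function
\begin{equation}
F_n(\bP):=\sum_{\ell=1}^K\exp\Big(n\,e_\ell\big(x_\ell(\bQ)-x_\ell(\bP)\big)\Big)
\end{equation}
on the compact set $\cS$. Let $\blam^{(n)}\in\mat{\Lambda}$ consist of the $K$ terms of $F_n(\bP_n)$, divided by their sum. Each term is at most $F_n(\bP_n)\leq F_n(\bQ)=K$, so
\begin{equation}\label{eq:a1}
e_\ell x_\ell(\bP_n)\geq e_\ell x_\ell(\bQ)-\frac{\ln K}{n}\qquad\text{for all }\ell.
\end{equation}
For any $\bR\in\cS$, the segment from $\bP_n$ to $\bR$ lies in $\cS$. Minimality and \eqref{eq:sum} give
\begin{equation}\label{eq:a2}
0\leq\frac{d}{dt}F_n\big(\bP_n+t(\bR-\bP_n)\big)\Big|_{t=0}=nF_n(\bP_n)\,\tr\big(\bZ(\blam^{(n)})(\bP_n-\bR)\big).
\end{equation}
Let $(\bP^\star,\blam)\in\cS\times\mat{\Lambda}$ be a limit point of $(\bP_n,\blam^{(n)})$, and write $\bZ=\bZ(\blam)$. By \eqref{eq:a1}, $\bP^\star\imp\bQ$. By \eqref{eq:a2}, $\tr(\bZ\bP^\star)\geq\tr(\bZ\bR)$ for all $\bR\in\cS$. Taking $\bR=\mat{0}$, and $\bR=\bv\bv^H$ with $\bv$ a dominant eigenvector, gives $\tr(\bZ\bP^\star)\geq\max\{\mu,0\}$.

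Now let $\bP\imp\bP^\star$, and write $\bP=\sum_i\alpha_i\bv_i\bv_i^H$ with $\alpha_i>0$ and unit vectors $\bv_i$. By \eqref{eq:sum}, $\tr(\bZ\bP)\geq\tr(\bZ\bP^\star)$. Hence
\begin{equation}
\max\{\mu,0\}\leq\tr(\bZ\bP)=\sum_i\alpha_i\,\bv_i^H\bZ\bv_i\leq\mu\tr\bP\leq\max\{\mu,0\}.
\end{equation}
Equality holds throughout. So every $\bv_i$ is a dominant eigenvector and $\mu\tr\bP=\max\{\mu,0\}$, which is \eqref{eq:eig}.

\section{Proof of Lemma \ref{lem:rank}}\label{app:rank}

Choose $\bP\imp\bQ$ of least rank $s$, and suppose $s>r$. Write $\bP=\bV\bV^H$, where $\bV$ has $s$ independent columns, and put $\ba_\ell=\bV^H\bh_\ell\in\mathbb{C}^s$. There is a nonzero Hermitian $s\times s$ matrix $\bD$ with
\begin{equation}\label{eq:D}
e_\ell\,\ba_\ell^H\bD\ba_\ell\leq0\ \text{ for all }\ell,\qquad \tr(\bV\bD\bV^H)\geq0.
\end{equation}
Indeed, if $s>m$, take $\bD=\mat{d}\mat{d}^H$ with $\mat{d}\neq\mat{0}$ orthogonal to the $m$ vectors $\ba_\ell$ that have $e_\ell=+1$. Otherwise $s^2>K$. Then the $K$ real linear equations $\ba_\ell^H\bD\ba_\ell=0$ in $s^2$ real unknowns have a nonzero solution, and one of $\pm\bD$ satisfies \eqref{eq:D}.

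The matrix $\bD$ has a positive eigenvalue, since otherwise $\bV\bD\bV^H$ would be nonzero and negative semidefinite, with negative trace. Scale $\bD$ so that its largest eigenvalue is $1$. Then $\bP':=\bV(\bI-\bD)\bV^H$ is positive semidefinite of rank less than $s$. By \eqref{eq:D}, $\tr\bP'\leq\tr\bP$ and $\bP'\imp\bP$. This contradicts the choice of $\bP$.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $\bQ_1,\ldots,\bQ_T$ achieve the Pareto optimal point. For each $k$, apply Lemma \ref{lem:weights} to $\bQ_k$ and then Lemma \ref{lem:rank} to the resulting $\bP^\star$. This gives $\blam_k$ and a matrix $\bP_k\imp\bQ_k$ of rank at most $r_k$ that satisfies \eqref{eq:eig}. With $p_k=\sqrt{\tr\bP_k}$, its spectral decomposition has the form \eqref{eq:main}, and \eqref{eq:power} holds. Unused terms get weight zero, and if $\bP_k=\mat{0}$, any dominant eigenvector serves.

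Replace $\bQ_k$ by $\bP_k$, one transmitter at a time. By Assumption \ref{ass:mono} no utility decreases, so by Pareto optimality all utilities are unchanged.

\section{Proof of Corollary \ref{cor:eff}}\label{app:eff}

(i) Apply Lemma \ref{lem:weights} to an efficient $\bQ$. Then $\bx(\bP^\star)=\bx(\bQ)$, so $\bQ\imp\bP^\star$, and $\bQ$ satisfies \eqref{eq:eig}.

(ii) A maximizer of $\sum_\ell e_\ell x_\ell$ on the compact set $\{\bP:\bP\imp\bQ\}$ is efficient. Applying Lemma \ref{lem:rank} to it leaves the gains unchanged. We obtain an efficient $\bP=\bW\bW^H\imp\bQ$, where $\bW$ has $r$ columns.

Suppose $\tr\bP<1$. As in \cite[Lemma 2]{MJ}, we spend the spare power on a unit vector $\bz$ orthogonal to the $K-m$ unintended channels. Since $\bP+(1-\tr\bP)\bz\bz^H\imp\bP$, efficiency forces $\bz$ to be orthogonal to all channels. Adding $t\bz$ to the first column of $\bW$ therefore changes no gain, and for some $t>0$ it raises the trace to one.

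(iii) With independent channels, $\bz$ above can be chosen not orthogonal to an intended channel. Hence an efficient $\bP$ cannot have trace less than one. Let $\mat{\Pi}$ be the orthogonal projector onto the span of the channels. The matrix $\mat{\Pi}\bP\mat{\Pi}\in\cS$ has the same gains as $\bP$, so it is efficient and also has trace one. Thus $\tr((\bI-\mat{\Pi})\bP)=0$, which implies $\bP=\mat{\Pi}\bP$.

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

Number the receivers so that the first $m$ are intended. Let $\bb_1,\ldots,\bb_r$ be the standard basis of $\mathbb{C}^r$. Define $\bg_1,\ldots,\bg_{r^2}$ by listing first this basis and then the vectors $\bb_i+\bb_{i'}$ and $\bb_i+\mathrm{j}\bb_{i'}$ for $i<i'$. Put $\bg_\ell=\bb_1$ for $r^2<\ell\leq K$. The numbers $\bg_\ell^H\mat{X}\bg_\ell$ determine a Hermitian $r\times r$ matrix $\mat{X}$.

Let $c_\ell=2K$ for $\ell\leq r$ and $c_\ell=1$ otherwise. Since $r\leq m$ and $\|\bg_\ell\|^2\leq2$, the matrix
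\begin{equation}
\bA:=\sum_{\ell=1}^Kc_\ell e_\ell\,\bg_\ell\bg_\ell^H=2K\bI+\sum_{\ell>r}e_\ell\,\bg_\ell\bg_\ell^H
\end{equation}
is positive definite. Take $\bU\in\mathbb{C}^{N\times r}$ with orthonormal columns, and set $\bh_\ell=\bU\bA^{-1/2}\bg_\ell$ and $\bQ=\bU\bU^H/r$. Then $\sum_\ell c_\ell e_\ell\bh_\ell\bh_\ell^H=\bU\bU^H$, so every $\bP\imp\bQ$ satisfies
\begin{equation}
1\geq\tr(\bU\bU^H\bP)=\sum_{\ell=1}^Kc_\ell e_\ell x_\ell(\bP)\geq\sum_{\ell=1}^Kc_\ell e_\ell x_\ell(\bQ)=1.
\end{equation}
All $c_\ell$ are positive, so $\bx(\bP)=\bx(\bQ)$. This means $\bg_\ell^H\mat{X}\bg_\ell=0$ for all $\ell$, with $\mat{X}=\bA^{-1/2}\bU^H(\bP-\bQ)\bU\bA^{-1/2}$. Hence $\mat{X}=\mat{0}$, that is, $\bU^H\bP\bU=\bI/r$, and $\bP$ has rank at least $r$.

Now keep $\bQ$ fixed and vary the channels. The matrices in $\cS$ of rank less than $r$ form a compact set, and the gains are jointly continuous in the matrix and the channels. So the channels for which some such matrix satisfies $\bP\imp\bQ$ form a closed set. Its complement is open, and it contains the channels constructed above.

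For channels in this complement, choose an efficient $\bQ'\imp\bQ$ as in Appendix \ref{app:eff}. There is only one transmitter and the utilities are strictly monotonic. Therefore $\bQ'$ achieves a Pareto optimal point, and every $\bP$ that achieves this point has $\bx(\bP)=\bx(\bQ')$. Such a matrix satisfies $\bP\imp\bQ$, so its rank is at least $r$.

\end{document}
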